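\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,braket,cite}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\DG}{\Delta S^{(G)}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}

\title{\textbf{The operational meaning of Gaussian asymmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian asymmetry of a free-fermionic state is its relative entropy from the closest $U(1)$-symmetric Gaussian state. Once measurements and feedback are allowed, however, symmetric Gaussian operations prepare arbitrary mixtures of such states. In this work, we prove that the distance from this much larger set lies between one half of the Gaussian asymmetry and its full value, for any Gaussian state and any number of modes and copies. Both constants are optimal. In the many-copy limit the value one half is exact for a class that includes all pure states, and it is exact at leading order for subsystems of homogeneous, reflection-symmetric chains at all times after a quench. The Gaussian asymmetry of these states is therefore twice an optimal hypothesis-testing exponent. We further obtain the exact conversion rate between any two pure Gaussian states under symmetric Gaussian protocols, and show when it equals the ratio of their asymmetries. We also give the typical Gaussian asymmetry in closed form.
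\end{abstract}

\section{Introduction}

How strongly a quantum state breaks a symmetry has become a central question in the study of many-body relaxation. For a $U(1)$ charge $Q$, the usual answer is given by the entanglement asymmetry, namely the relative entropy between the state and its average over the group \cite{GMS,AMC}. This quantity revealed the quantum Mpemba effect \cite{AMC} and the failure of symmetry restoration in certain quenches \cite{lack}. Recent developments include bounds for Gaussian states \cite{bound}, monotone R\'enyi extensions \cite{TMC}, and conversion rates under unrestricted covariant operations \cite{YT}.

For free fermions, Travaglino and Calabrese \cite{TC} proposed to compare the state only with symmetric Gaussian states. They showed that the resulting Gaussian asymmetry,
\begin{equation}
\DG(\rho)=\min_{\sigma\ \text{symmetric Gaussian}}S(\rho\|\sigma),
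\label{eq:intro}
\end{equation}
is a simple function of the correlation matrix, is generally extensive, and cannot increase under symmetric Gaussian channels. The same minimisation appears in quantum chemistry under the name of nonfreeness \cite{GM}.

The set in Eq.~\eqref{eq:intro} is not convex, whereas the set of states that symmetric Gaussian operations can prepare is: measurements and classical randomness produce every mixture of Slater determinants. Witnesses separating paired states from these mixtures were constructed in Ref.~\cite{KWCG}. The relative entropy from them was introduced as the quantum nonfreeness \cite{DS}, but to our knowledge it has not been evaluated for Gaussian states of many modes. The question is not innocent, since enlarging the set further to all symmetric states reduces the distance to at most $\log(\ell+1)$ for $\ell$ modes. It is thus not evident that an extensive $\DG$ survives mixing, or that it governs any task. Similarly, monotones for number-conserving fermionic linear optics are known \cite{GDR}, as are related results for bosonic covariant operations \cite{Hu} and fermionic non-Gaussianity \cite{TST}, but the monotones of Ref.~\cite{GDR} give only necessary conditions for a conversion.

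In this work we address both problems. We first prove that mixing lowers the distance \eqref{eq:intro} by at most a factor of two, and identify a large class of states for which the factor is exactly two in the many-copy limit. The main tool is a concavity property of the overlaps of Gaussian operators. We then show that this result applies to the quenches in which the Gaussian Mpemba effect was found. Next, we determine all asymptotic conversion rates between pure Gaussian states under symmetric Gaussian protocols. Finally, we compute the typical Gaussian asymmetry, for which only limiting regimes were considered in Ref.~\cite{TC}.

\section{Gaussian states and their mixtures}
\label{sec:notions}

We begin by fixing the notation. We consider $\ell$ fermionic modes with charge $Q=\sum_ic_i^\dagger c_i$, and states that commute with fermion parity. The correlation matrix is
\begin{equation}
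C=\begin{pmatrix}G&F\\F^\dagger&1-G^T\end{pmatrix},\qquad G_{ij}=\braket{c_j^\dagger c_i},\quad F_{ij}=\braket{c_jc_i}.
\end{equation}
It satisfies $0\le C\le1$, so that the operator norm of $F$ is at most $1/2$. The Gaussian state $\rho_C$ has entropy $S(C)=\frac12\Tr h(C)$, where $h(x)=-x\log x-(1-x)\log(1-x)$. Setting $F$ to zero gives $C^{(s)}=\frac12(C+\tau C\tau)$, with $\tau=\operatorname{diag}(1,-1)$, and the corresponding state $\rho^{(s)}$. The result of Ref.~\cite{TC} reads
\begin{equation}
\DG(\rho_C)=S(\rho_C\|\rho^{(s)})=S(C^{(s)})-S(C).
\label{eq:DG}
\end{equation}
In particular, $\DG$ is continuous and additive over copies.

The pure symmetric Gaussian states are the Slater determinants, with any number of particles. We denote their convex hull by $\cF$. It contains all symmetric Gaussian states, including the maximally mixed one. The distances of interest are
\begin{equation}
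E(\rho)=\min_{\sigma\in\cF}S(\rho\|\sigma),\qquad E^\infty(\rho)=\lim_{N\to\infty}\frac1NE(\rho^{\otimes N}).
\end{equation}
In $E(\rho^{\otimes N})$ the orbitals may extend over all copies. The limit exists and is at most $E(\rho)$, by subadditivity.

The sets $\cF$ are closed, convex, closed under tensor products, and contain a full-rank state. Under these assumptions the generalised quantum Stein's lemma holds in the form of Ref.~\cite{HY} (see also \cite{Lami}). Consider arbitrary tests $0\le\mathcal T\le1$ with $\Tr\mathcal T\rho^{\otimes N}\ge1-\epsilon$. For every $0<\epsilon<1$,
\begin{equation}
\lim_{N\to\infty}-\frac1N\log\min_{\mathcal T}\max_{\sigma\in\cF}\Tr\mathcal T\sigma=E^\infty(\rho).
\label{eq:stein}
\end{equation}
Thus $E^\infty$ is the best exponent with which one can rule out every symmetric Gaussian preparation. Moreover, for two states with $E^\infty>0$, the optimal conversion rate under all maps that asymptotically generate no resource is the ratio of their values of $E^\infty$ \cite{BG,HY}.

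We will call a Gaussian state \emph{balanced} if
\begin{equation}
GF=FG^T.
\label{eq:balanced}
\end{equation}
Every pure Gaussian state is balanced, as the off-diagonal block of $C^2=C$ shows. A change of modes acts as $G\to VGV^\dagger$, $F\to VFV^T$ with $V$ unitary, and preserves the condition. In an eigenbasis of $G$, Eq.~\eqref{eq:balanced} says that $F$ only connects modes of equal filling. We can then bring the antisymmetric matrix $F$ to its normal form in each eigenspace. The state becomes a product of single modes and of two-mode blocks with
\begin{equation}
G=\begin{pmatrix}g&0\\0&g\end{pmatrix},\qquad F=\begin{pmatrix}0&f\\-f&0\end{pmatrix}.
\label{eq:block}
\end{equation}
Each block has $S(C^{(s)})=2h(g)$ and $S(C)=2h(\frac12+r)$, where $r^2=(g-\frac12)^2+|f|^2$. For pure states this is the Bloch--Messiah decomposition \cite{BM}.

\section{Asymmetry beyond the Gaussian manifold}
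\label{sec:main}

Our main result is that every Gaussian state, pure or mixed, satisfies
\begin{equation}
\tfrac12\DG(\rho)\le E^\infty(\rho)\le E(\rho)\le\DG(\rho).
\label{eq:main}
\end{equation}
Moreover, let $\delta=\|GF-FG^T\|_2/\sqrt\ell$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. If $\delta\le1/8$, then
\begin{equation}
0\le E^\infty(\rho)-\tfrac12\DG(\rho)\le\ell\,h(\delta^{1/3}).
\label{eq:half}
\end{equation}
In particular, $E^\infty=\frac12\DG$ for all balanced states. On the other hand, there are Gaussian states for which $E^\infty/\DG$ is arbitrarily close to one, so neither constant in Eq.~\eqref{eq:main} can be improved.

The upper bound in Eq.~\eqref{eq:main} holds because $\rho^{(s)}\in\cF$. The rest of this section proves the other statements.

\subsection{A concavity property}

The first step concerns matrices alone. We show that, for any orthogonal projector $P$, the function
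\begin{equation}
\Phi(C)=\log\left|\det\left[P\sqrt C+(1-P)\sqrt{1-C}\right]\right|
\label{eq:Phi}
\end{equation}
is concave on the Hermitian matrices with $0<C<1$.

Write $\Gamma=2C-1=\cos\Theta$, where $\Theta$ has eigenvalues $\theta_a\in(0,\pi)$. Let $R=\sin\Theta$, $U=e^{i\Theta}=\Gamma+iR$ and $J=2P-1$. The matrix $J+U$ is invertible because $R>0$, and
\begin{equation}
(J+U)e^{-i\Theta/2}=2\,[P+i(1-P)]\left[P\sqrt C+(1-P)\sqrt{1-C}\right].
\end{equation}
Hence $\Phi=\log|\det(J+U)|$ up to a constant.

We now move $C$ along a straight line and denote derivatives by primes. Since $U$ is unitary, $U'=iU\Lambda$ with $\Lambda$ Hermitian, and $U''=U(i\Lambda'-\Lambda^2)$. Since $U^\dagger J$ is also unitary, we can write
\begin{equation}
(J+U)^{-1}U=(1+U^\dagger J)^{-1}=\tfrac12(1-iT)
\label{eq:T}
\end{equation}
with $T$ Hermitian. Therefore
\begin{equation}
\begin{split}
\Phi''&=\operatorname{Re}\Tr\left[\tfrac12(1-iT)(i\Lambda'-\Lambda^2)+\tfrac14\big((1-iT)\Lambda\big)^2\right]\\
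&=\tfrac12\Tr T\Lambda'-\tfrac14\Tr\Lambda^2-\tfrac14\Tr T\Lambda T\Lambda.
\end{split}
\end{equation}
Along a straight line, $U''+U''^\dagger=2\Gamma''=0$. In the eigenbasis of $\Theta$ this gives $\Lambda'_{ab}=-\kappa_{ab}(\Lambda^2)_{ab}$, where
\begin{equation}
\kappa_{ab}=\cot\frac{\theta_a+\theta_b}2=\frac{\cos\theta_a+\cos\theta_b}{\sin\theta_a+\sin\theta_b}.
\end{equation}
Introducing the Hermitian matrix $\Omega_{ab}=\delta_{ab}+2\kappa_{ab}T_{ab}$, we obtain
\begin{equation}
\Phi''=-\tfrac14\left(\Tr\Omega\Lambda^2+\Tr T\Lambda T\Lambda\right).
\label{eq:second}
\end{equation}

To determine the sign, note that Eq.~\eqref{eq:T} implies $J(1-iT)=U(1+iT)$. Multiplying on the left by $1+iT$ shows that $(1+iT)U(1+iT)$ is Hermitian. The vanishing of its anti-Hermitian part reads $TRT=R+\{\Gamma,T\}$. This has two consequences. First, $T$ is invertible, since $Tv=0$ would imply $v^\dagger Rv=0$. Second, by the definition of $\Omega$,
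\begin{equation}
\{R,\Omega\}=2TRT.
\label{eq:lyap}
\end{equation}
It follows that $\Omega=2\int_0^\infty ds\,e^{-sR}TRTe^{-sR}>0$.

Consider now the linear map on Hermitian matrices
\begin{equation}
\mathcal M(Z)=2\int_0^\infty ds\,e^{-s\Omega}\,TZT\,e^{-s\Omega},
\end{equation}
which is the unique solution of $\{\Omega,\mathcal M(Z)\}=2TZT$. It preserves positivity, and Eq.~\eqref{eq:lyap} says that $\mathcal M(R)=R$. It is also self-adjoint for the scalar product $(Z_1,Z_2)=\frac12\Tr Z_1\{\Omega,Z_2\}$, because $(Z_1,\mathcal MZ_2)=\Tr Z_1TZ_2T$.

We can therefore use a Perron--Frobenius argument. Let $\mathcal M(Z)=\lambda Z$ with $Z\ne0$, and let $s>0$ be the smallest number with $-sR\le Z\le sR$. Applying $\mathcal M$ gives $-sR\le\lambda Z\le sR$, so that $|\lambda|\le1$. Consequently
\begin{equation}
|\Tr T\Lambda T\Lambda|=|(\Lambda,\mathcal M\Lambda)|\le(\Lambda,\Lambda)=\Tr\Omega\Lambda^2,
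\end{equation}
and Eq.~\eqref{eq:second} gives $\Phi''\le0$, as claimed.

\subsection{The lower bound}

We now translate this property to Fock space, assuming at first that $0<C<1$. The operator $\sqrt{\rho_C}$ is proportional to the Gaussian state with correlation matrix $\sqrt C/(\sqrt C+\sqrt{1-C})$, and its trace is $\det(\sqrt C+\sqrt{1-C})^{1/2}$. We recall the overlap formula \cite{FC}
\begin{equation}
\Tr\rho_{C_1}\rho_{C_2}=\left|\det\left[C_1C_2+(1-C_1)(1-C_2)\right]\right|^{1/2}.
\end{equation}
For a Slater determinant $\ket\phi$ with correlation matrix $P$, it gives $\bra\phi\sqrt{\rho_C}\ket\phi=e^{\Phi(C)/2}$. Since $P$ commutes with $\tau$, we have $\Phi(\tau C\tau)=\Phi(C)$, and concavity implies $\Phi(C)\le\Phi(C^{(s)})$. Hence, for every Slater determinant,
\begin{equation}
\bra\phi\sqrt{\rho_C}\ket\phi\le\bra\phi\sqrt{\rho^{(s)}}\ket\phi.
\label{eq:overlap}
\end{equation}

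Inequalities of this kind bound the distance from $\cF$. Let $X>0$ be proportional to a symmetric Gaussian state, and let $Y>0$ satisfy $\bra\phi Y\ket\phi\le\bra\phi X\ket\phi$ for all Slater determinants. We claim that, for any state $\omega$,
\begin{equation}
E(\omega)\ge\Tr\omega(\log Y-\log X).
\label{eq:witness}
\end{equation}
To see this, we follow the method of Ref.~\cite{SBT}. It suffices to consider full-rank states $\sigma=\sum_ip_i\ket{\phi_i}\bra{\phi_i}$, since admixing the maximally mixed state with weight $\epsilon$ raises $S(\omega\|\sigma)$ by at most $-\log(1-\epsilon)$. The Gibbs variational principle gives
\begin{equation}
S(\omega\|\sigma)-\Tr\omega(\log Y-\log X)\ge-\log\Tr e^{\log\sigma-\log X+\log Y}.
\end{equation}
Lieb's triple-matrix inequality \cite{Lieb}, in the form of Ref.~\cite{SBT}, states that
\begin{equation}
\Tr e^{\log\sigma-\log X+\log Y}\le\int_{-\infty}^\infty dt\,\beta(t)\,\Tr\left[\sigma X^{-\frac{1+it}2}YX^{-\frac{1-it}2}\right],
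\end{equation}
where $\beta(t)=\frac\pi2(1+\cosh\pi t)^{-1}$ is a probability density. The operator $X^{-(1-it)/2}$ is the exponential of a number-conserving quadratic form, so it maps each $\ket{\phi_i}$ to a multiple of a Slater determinant. We may thus replace $Y$ by $X$ in the integrand, which bounds the integral by one. This proves Eq.~\eqref{eq:witness}.

We now choose $Y=\sqrt{\rho_C}$ and $X=\sqrt{\rho^{(s)}}$. Their logarithms are quadratic, so the right-hand side of Eq.~\eqref{eq:witness} depends on $\omega$ only through its correlation matrix. For any state $\omega$ with correlation matrix $C$, we find
\begin{equation}
E(\omega)\ge\tfrac12S(\rho_C\|\rho^{(s)})=\tfrac12\DG(\rho_C).
\label{eq:lower}
\end{equation}
If $C$ has eigenvalues $0$ or $1$, we apply this to $\omega_\epsilon=(1-\epsilon)\omega+\epsilon\,2^{-\ell}\,1$. Convexity gives $E(\omega_\epsilon)\le E(\omega)$, and we let $\epsilon\to0$. Finally, applying Eq.~\eqref{eq:lower} to $\rho^{\otimes N}$ and using the additivity of $\DG$ proves Eq.~\eqref{eq:main}. Note that Eq.~\eqref{eq:lower} does not require $\omega$ to be Gaussian.

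\subsection{Balanced states}

For pure Gaussian states the bound is attained on a single copy. Dephasing the pair $\sqrt{1-g}\ket{00}+\sqrt g\ket{11}$ gives an element of $\cF$ at relative entropy $h(g)$, while $\DG=2h(g)$. For mixed states the copies must be treated collectively. We do this by twirling, as is familiar from entanglement theory \cite{VW}.

Consider $N$ copies of two modes, labelled by $\alpha$, and the quasi-spin operators
\begin{equation}
S_+=S_-^\dagger=\sum_{\alpha=1}^Nc^\dagger_{1\alpha}c^\dagger_{2\alpha},\qquad S_z=\tfrac12(Q-N).
\end{equation}
The changes of modes that leave $S_+$ invariant form the group $USp(2N)$. We use the seniority decomposition \cite{Helmers,Howe}: the Fock space is $\bigoplus_jV_j\otimes W_j$, with $2j=0,\dots,N$, where $V_j$ carries spin $j$ and the $W_j$ are inequivalent irreducible representations of $USp(2N)$. We denote by $\Pi_{jm}$ the projector on total quasi-spin $j$ and $S_z=m$. Its rank for $m=j$ cannot exceed the dimension of the corresponding charge sector, so $\dim W_j\le\binom{2N}{N+2j}$.

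For each charge $q=0,\dots,2N$, let $\ket{\phi_q}$ be the Slater determinant in which the first $\lfloor q/2\rfloor$ copies are doubly occupied. For odd $q$ we add one fermion to the last copy. This is a product state of $N'$ quasi-spins $1/2$ with $m=(q-N)/2$, where $N'=N$ for even $q$ and $N'=N-1$ for odd $q$. All such product states with the same $m$ are related by permutations, so that
\begin{equation}
\bra{\phi_q}\Pi_{jm}\ket{\phi_q}=\frac{d_j}{\binom{N'}{N'/2+m}},\qquad d_j=\frac{2j+1}{N'/2+j+1}\binom{N'}{N'/2+j}.
\end{equation}
Here $d_j$ is the multiplicity of spin $j$ among $N'$ spins $1/2$. Averaging $\ket{\phi_q}\bra{\phi_q}$ over $USp(2N)$, and uniformly over $q$, gives a state $\sigma_N\in\cF$. By Schur's lemma,
\begin{equation}
\sigma_N=\sum_{j,m}\lambda_{jm}\Pi_{jm},\qquad\lambda_{jm}=\frac{d_j}{(2N+1)\binom{N'}{N'/2+m}\dim W_j}.
\end{equation}
Stirling's formula then gives, uniformly in $j$ and $m$,
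\begin{equation}
-\log\lambda_{jm}\le Nh\left(\tfrac12+\tfrac mN\right)+Nh\left(\tfrac12+\tfrac jN\right)+O(\log N).
\end{equation}

Let $\omega$ be any two-mode state, with mean filling $g=\frac12(G_{11}+G_{22})$ and $f=F_{12}$, and define $r$ as below Eq.~\eqref{eq:block}. In $\omega^{\otimes N}$ we have $\braket m=N(g-\frac12)$ and $\braket j\ge|\braket{\vec S}|=Nr$. Since $h$ is concave, and decreasing on $[\frac12,1]$,
\begin{equation}
-\frac1N\Tr\omega^{\otimes N}\log\sigma_N\le h(g)+h\left(\tfrac12+r\right)+O\left(\frac{\log N}N\right).
\label{eq:pairbound}
\end{equation}

Now take any Gaussian state, any basis of modes, and any partition of this basis into pairs and single modes. Let $\tilde C$ be the correlation matrix that retains only $g$ and $f$ for each pair, as in Eq.~\eqref{eq:block}, and only the filling of each single mode. As a trial state we take the product of $\sigma_N$ for each pair and of $N$ copies of the reduced state for each single mode. This product belongs to $\cF$, and Eq.~\eqref{eq:pairbound} gives
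\begin{equation}
E^\infty(\rho_C)\le\tfrac12S(\tilde C^{(s)})+\tfrac12S(\tilde C)-S(C).
\label{eq:upper}
\end{equation}
For a balanced state we can arrange that $\tilde C=C$. Together with Eq.~\eqref{eq:main}, this proves $E^\infty=\frac12\DG$.

It remains to treat $0<\delta\le1/8$. In an eigenbasis of $G$, with eigenvalues $g_i$, we have $\sum_{ij}(g_i-g_j)^2|F_{ij}|^2=\ell\delta^2$ and $\|F\|_2\le\sqrt\ell/2$. Divide the real line into intervals of length $b=\delta^{1/3}$, with a uniformly random offset. Let $G_1$ be obtained by moving each $g_i$ to the centre of its interval, and $F_1$ by deleting the entries of $F$ that connect different intervals. An entry is deleted with probability at most $|g_i-g_j|/b$. By the Cauchy--Schwarz inequality, there is an offset for which
\begin{equation}
\|G-G_1\|_2^2\le\frac{\ell b^2}4,\qquad\|F-F_1\|_2^2\le\frac1b\sum_{ij}|g_i-g_j||F_{ij}|^2\le\frac{\ell\delta}{2b}.
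\end{equation}
The matrices $G_1,F_1$ satisfy Eq.~\eqref{eq:balanced}, and so define a basis and a partition into pairs and single modes. Among all matrices of this block form, $\tilde C$ is the closest to $C$ in Hilbert--Schmidt norm. Hence
\begin{equation}
\|C^{(s)}-\tilde C^{(s)}\|_2^2\le\|C-\tilde C\|_2^2\le\ell\left(\frac{b^2}2+\frac\delta b\right)\le2\ell\,\delta^{2/3}.
\end{equation}
By the Hoffman--Wielandt inequality \cite{Bhatia}, the $2\ell$ ordered eigenvalues of $C$ and $\tilde C$ differ on average by at most $\delta^{1/3}\le\frac12$. Using $|h(x)-h(y)|\le h(|x-y|)$ and concavity, we get $|S(C)-S(\tilde C)|\le\ell\,h(\delta^{1/3})$. The same holds for the symmetrised matrices. Inserting both estimates in Eq.~\eqref{eq:upper} completes the proof of Eq.~\eqref{eq:half}.

\subsection{Optimality of the upper bound}

The balance condition cannot be dropped. Consider the two-mode state
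\begin{equation}
\rho_v=\tfrac12\ket\psi\bra\psi+\tfrac12c_2^\dagger\ket0\bra0c_2,\qquad\ket\psi=(u+v\,c_1^\dagger c_2^\dagger)\ket0,
\end{equation}
with $u,v>0$ and $u^2+v^2=1$. It is Gaussian: the Bogoliubov mode $uc_1-vc_2^\dagger$ is empty and the other one is maximally mixed. Its fillings are $v^2/2$ and $(1+v^2)/2$, and its entropy is $\log2$. Thus
\begin{equation}
\DG(\rho_v)=\frac{v^2}2\log\frac1{v^2}+O(v^2).
\label{eq:example}
\end{equation}

To bound $E^\infty$, take a Slater determinant $\ket\phi$ on $N$ copies. Let $Z_1$ and $Z_2$ be the matrices of components of its orthonormal orbitals on the modes $c_{1\alpha}$ and $c_{2\alpha}$, and let $N_1=\sum_\alpha c_{1\alpha}^\dagger c_{1\alpha}$. Restricted to the occupied orbitals, $S_-$ is the pair annihilator with antisymmetric matrix $Z_2^TZ_1-Z_1^TZ_2$. Its singular values come in degenerate pairs $k_1\ge k_2\ge\dots$. Weyl's inequality \cite{Bhatia} gives $k_j\le2s_j$, where $s_j$ is the $j$th largest singular value of $Z_1$. Therefore
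\begin{equation}
\|e^{S_-}\ket\phi\|^2=\prod_j(1+k_j^2)\le\det(1+4Z_1^\dagger Z_1)=\bra\phi5^{N_1}\ket\phi.
\end{equation}
Applying this to $z^{N_1}\ket\phi$, with $z=v/u$, shows that
\begin{equation}
Y=z^{N_1}e^{S_+}e^{S_-}z^{N_1},\qquad X=(5z^2)^{N_1}
\end{equation}
satisfy the hypothesis of Eq.~\eqref{eq:witness}.

Both operators factorise over the copies. On one copy, $Y$ leaves $c_2^\dagger\ket0$ invariant. Moreover, Jensen's inequality gives $\bra\psi\log Y\ket\psi\ge-\log\bra\psi Y^{-1}\ket\psi=-\log u^2\ge0$. We conclude that
\begin{equation}
E^\infty(\rho_v)\ge\frac{v^2}2\log\frac{u^2}{5v^2}.
\end{equation}
Comparison with Eq.~\eqref{eq:example} shows that $E^\infty/\DG\to1$ as $v\to0$.

\section{An operational Mpemba effect}

In this section, we apply Eq.~\eqref{eq:half} to quench dynamics. Consider an infinite chain prepared in a translation-invariant Gaussian state, pure or mixed, with occupations $n_k=n_{-k}$. It evolves under a translation-invariant hopping Hamiltonian. This setting includes the coherent initial states used in Ref.~\cite{TC} to exhibit the Mpemba effect.

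On the full chain, $G$ and $F(t)$ are convolution operators, so they commute. Moreover, $G=G^T$ does not depend on time. For an interval $A$ of length $\ell$, with projector $1_A$, it follows that
\begin{equation}
G_AF_A-F_AG_A^T=1_AF1_{\bar A}G1_A-1_AG1_{\bar A}F1_A.
\end{equation}
Since the operator norm of $F$ is at most $1/2$, we obtain
\begin{equation}
\delta^2\le\frac1\ell\|1_{\bar A}G1_A\|_2^2=\sum_{d\in\mathbb Z}\min\left(\frac{|d|}\ell,1\right)|\hat n_d|^2,
\end{equation}
where $\hat n_d$ are the Fourier coefficients of $n_k$. The right-hand side is independent of time. It vanishes as $\ell\to\infty$ by dominated convergence. Hence
\begin{equation}
E^\infty(\rho_A(t))=\tfrac12\DG_A(t)+o(\ell),\qquad\text{uniformly in }t.
\label{eq:quench}
\end{equation}

This result does not rely on the quasiparticle picture. If we combine it with the quasiparticle prediction of Ref.~\cite{TC} for coherent states, with velocities $v_k$, the exponent in Eq.~\eqref{eq:stein} becomes
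\begin{equation}
E^\infty(\rho_A(t))\simeq\int_{-\pi}^\pi\frac{dk}{4\pi}\max(\ell-2|v_k|t,0)\,h(n_k).
\end{equation}
By Eq.~\eqref{eq:quench}, any crossing of two Gaussian asymmetries that is visible at order $\ell$ is also a crossing of the optimal exponents. The state that is initially easier to tell apart from all symmetric Gaussian preparations later becomes the harder one. For quenches outside this class, such as the one from the tilted N\'eel state \cite{lack}, Eq.~\eqref{eq:main} still fixes the exponent within a factor of two.

\section{Conversion rates under Gaussian protocols}

As recalled in Sec.~\ref{sec:notions}, $E^\infty$ also fixes conversion rates. Balanced states can therefore be interconverted reversibly, at the ratio of their Gaussian asymmetries, if all asymptotically resource-non-generating maps are allowed. We now ask what can be achieved with Gaussian operations themselves.

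A \emph{symmetric Gaussian protocol} is a finite sequence of the following steps:
\begin{itemize}
\item adding an empty or filled mode, or discarding a mode;
\item applying a number-conserving Gaussian unitary;
\item measuring a density $\hat n=c^\dagger c$ with arbitrary strength, that is, with Kraus operators $K_a=\alpha_a(1-\hat n)+\beta_a\hat n$, where $\alpha_a,\beta_a\ge0$ and $\sum_aK_a^2=1$.
\end{itemize}
Each step may depend on earlier outcomes and on classical randomness. The rate $\cR(\psi\to\chi)$ is the supremum of the numbers $r$ such that these protocols map $\psi^{\otimes N}$ to $\chi^{\otimes\lfloor rN\rfloor}$ with vanishing error in trace distance.

For $0\le x\le1$ we define
\begin{equation}
w_x(n)=\min(n,x)-nx,\qquad M_x(\rho)=\Tr w_x(G).
\end{equation}
We will show that, for any two pure Gaussian states with $\chi$ not symmetric,
\begin{equation}
\cR(\psi\to\chi)=\min_y\frac{M_y(\psi)}{M_y(\chi)},
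\label{eq:rate}
\end{equation}
where $y$ runs over the eigenvalues of $G_\chi$ in $(0,1)$.

\subsection{The converse}

We first show that $M_x$ does not increase on average. This is a form of the majorisation relation of Ref.~\cite{GDR}, of which we give a short proof for any number of outcomes. Let $N_W$ count the particles in a single-particle subspace $W$. Then
\begin{equation}
M_x(\rho)=\min_W\Tr\rho\,O_W,\qquad O_W=(1-x)(Q-N_W)+x(\dim W-N_W),
\label{eq:variational}
\end{equation}
the minimum being attained on the span of the eigenvectors of $G$ with eigenvalue above $x$.

Suppose that the mode $e_1$ is measured. It suffices to find subspaces $W_a$, of the same dimension as $W$, such that $N_W\le\sum_aK_aN_{W_a}K_a$. Indeed, $Q$ commutes with the $K_a$, so Eq.~\eqref{eq:variational} then gives $\sum_ap_aM_x(\rho_a)\le M_x(\rho)$.

If $W$ contains $e_1$ or is orthogonal to it, we take $W_a=W$. Otherwise, $W$ is the orthogonal sum of $W'=W\cap e_1^\perp$ and of the span of a unit vector $\xi=ue_1+ve$. Here $u,v\ne0$, and $e$ is a unit vector orthogonal to $e_1$ and $W'$. We define $W_a$ by replacing $\xi$ with $\beta_aue_1+\alpha_ave$. Since $N_{W'}$ commutes with $K_a$, only the two modes $e_1,e$ matter. The two sides of the inequality agree when these modes are both empty or both filled. In the one-particle sector, the inequality reads
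\begin{equation}
\ket\xi\bra\xi\le\sum_a\frac{K_a^2\ket\xi\bra\xi K_a^2}{\bra\xi K_a^2\ket\xi},
\end{equation}
which follows from the Cauchy--Schwarz inequality and $\sum_aK_a^2=1$.

Unitaries, and the addition or removal of an empty or filled mode, leave $M_x$ unchanged. Discarding a mode is equivalent to measuring it projectively, removing it, and ignoring the outcome. Thus the average of $M_x$ over the trajectories of any protocol is at most $NM_x(\psi)$.

On $m$ modes we have $0\le O_W\le m$. The values of $M_x$ on two states therefore differ by at most $m$ times their trace distance. Since the target is pure, a vanishing error implies that the average fidelity of the trajectories with the target tends to one. Their average trace distance from it then tends to zero. We obtain $NM_x(\psi)\ge\lfloor rN\rfloor M_x(\chi)-o(N)$, so $\cR$ is at most the right-hand side of Eq.~\eqref{eq:rate}.

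\subsection{An optimal protocol}

Let $r_*$ denote the right-hand side of Eq.~\eqref{eq:rate}. Between consecutive eigenvalues of $G_\chi$, with $0$ and $1$ added as endpoints, $M_x(\chi)$ is linear in $x$ and $M_x(\psi)$ is concave. Hence $M_x(\psi)\ge r_*M_x(\chi)$ for all $x$.

Up to a change of modes, and to empty or filled modes, $\psi$ is a product of pairs $\sqrt{1-n_j}\ket{00}+\sqrt{n_j}\ket{11}$ with $0<n_j<1$. Likewise, $\chi$ is a product of pairs with fillings $y_a$. In terms of the measures $\mu=\sum_j\delta_{n_j}$ and $\nu=r_*\sum_a\delta_{y_a}$, we have
\begin{equation}
\int w_x\,d\mu\ge\int w_x\,d\nu\qquad\text{for all }x.
\label{eq:order}
\end{equation}
Dividing by $x(1-x)$ and letting $x\to0$ and $x\to1$ shows that
\begin{equation}
a_0=\int(1-n)\,d(\mu-\nu)\ge0,\qquad a_1=\int n\,d(\mu-\nu)\ge0.
\end{equation}
The measure $\bar\nu=\nu+a_0\delta_0+a_1\delta_1$ has the same mass and first moment as $\mu$, and it still satisfies Eq.~\eqref{eq:order}. On a finite set, every concave function is an affine function plus a positive combination of the $w_x$. Thus $\mu$ precedes $\bar\nu$ in the convex order. Strassen's theorem \cite{Strassen} then provides transition probabilities $t(y|j)$ such that
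\begin{equation}
\sum_yy\,t(y|j)=n_j,\qquad\sum_jt(y|j)=\bar\nu(\{y\}).
\label{eq:kernel}
\end{equation}

We now use a filter of the kind employed in entanglement concentration \cite{BBPS,JP}. On one mode of the $j$th pair we measure
\begin{equation}
K_y=\sqrt{t(y|j)}\left[\sqrt{\frac{1-y}{1-n_j}}\,(1-\hat n)+\sqrt{\frac y{n_j}}\,\hat n\right].
\end{equation}
The first condition in Eq.~\eqref{eq:kernel} ensures that $\sum_yK_y^2=1$. The outcome $y$ occurs with probability $t(y|j)$ and leaves a pair of filling $y$. By the second condition and the law of large numbers, for any $r<r_*$ the $N$ copies yield enough pairs to assemble $\chi^{\otimes\lfloor rN\rfloor}$, with probability tending to one. This proves Eq.~\eqref{eq:rate}.

The Gaussian asymmetry of a pure state is an average over this complete family of monotones,
\begin{equation}
\DG(\psi)=\Tr h(G)=\int_0^1\frac{dx}{x(1-x)}\,M_x(\psi).
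\end{equation}
It follows that $\cR(\psi\to\chi)\le\DG(\psi)/\DG(\chi)$. Equality requires $M_x(\psi)=r_*M_x(\chi)$ for all $x$, which is equivalent to $\mu=\nu$. Hence Gaussian protocols reach the ratio of the asymmetries, and are reversible, exactly when the two distributions of pair fillings are proportional. For example, a pair of filling $n$ yields $2\min(n,1-n)$ pairs of filling $1/2$, but costs $2\max(n,1-n)$ of them.

\section{Random Gaussian states}

We finally consider a subsystem of $\ell=fL$ modes in a Haar-random pure Gaussian state of $L$ modes. In Ref.~\cite{TC}, the average asymmetry was obtained numerically, and its analytical form was left open.

The full correlation matrix is a projector of normalised trace $1/2$, conjugated by a Haar-random orthogonal matrix in the Majorana basis. As $L\to\infty$, it is asymptotically free from the projectors on fixed sets of particle and hole modes \cite{CS}. The limiting spectral law of its compression by such a projector therefore depends only on the normalised trace $p$ of the latter. We call this law $\mu_p$.

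The matrix $C_A$ is a compression with $p=f$, while $G_A$ is one with $p=f/2$. Defining $s(p)=p\int h\,d\mu_p$, we find $\braket{S(\rho_A)}/L\to s(f)$ and $\braket{S(\rho_A^{(s)})}/L\to2s(f/2)$. The first limit identifies $s$ with the Gaussian Page curve \cite{BHK},
\begin{equation}
s(p)=s(1-p)=(\log2-1)p-(1-p)\log(1-p),\qquad p\le\tfrac12.
\end{equation}
Consequently,
\begin{equation}
\lim_{L\to\infty}\frac{\braket{\DG_A}}L=(\log2-1)f-(2-f)\log\left(1-\frac f2\right)-s(f).
\end{equation}
For small $f$ this reduces to $f^2/4$, in agreement with Ref.~\cite{TC}. The third derivative jumps at $f=1/2$. At $f=1$ the slope is $\log2$, but the value is $2\log2-1$. The estimate $\ell\log2+O(1)$ of Ref.~\cite{TC} thus misses the extensive term $-(1-\log2)L$.

\section{Conclusions}

We have shown that the Gaussian asymmetry controls the distance from all mixtures of symmetric Gaussian states, with the optimal constants $1/2$ and $1$. For balanced states it is exactly twice the optimal exponent for ruling out a symmetric Gaussian preparation. The same holds at leading order after homogeneous, reflection-symmetric quenches, which gives the Gaussian Mpemba effect an operational meaning. For pure states, we have also determined every conversion rate under symmetric Gaussian protocols.

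Two problems remain open. The first is the exact value of $E^\infty$ for mixed states that are far from balanced. Our two-mode example shows that half the Gaussian asymmetry is not the answer in general. The second is the extension of Eq.~\eqref{eq:rate} to mixed states, where the spectrum of $G$ no longer determines the pairing.

\end{document}
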